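\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sep}{\mathfrak s}
\newcommand{\err}{\mathfrak e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Stability with arbitrarily many bubbles]{Sharp stability of critical points of the Sobolev inequality with arbitrarily many bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$, $p=\frac{n+2}{n-2}$ and $\Gamma(u)=\|\Delta u+u^p\|_{H^{-1}}$. Figalli and Glaudo (for $n\le5$) and Deng, Sun and Wei (for $n\ge6$) found the optimal modulus $\zeta$ such that a nonnegative function with the energy of $\nu$ bubbles lies within $C(n,\nu)\zeta(\Gamma(u))$ of a sum of Talenti bubbles.

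We remove the assumption on the energy. Every nonnegative $u\in H^1(\R^n)$ lies within
\[
C(n)\,E\,\zeta\bigl(E\,\Gamma(u)\bigr),\qquad E=1+\|\nabla u\|_{L^2},
\]
of a sum of bubbles. In every dimension this bound is optimal simultaneously in $E$ and in $\Gamma(u)$. In particular, the local theorem of Figalli and Glaudo holds in a neighborhood whose size is independent of $\nu$, and its best constant grows exactly linearly in $\nu$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $n\ge3$, let $H^1(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|u\|=\|\nabla u\|_{L^2}$, and set $2^*=\frac{2n}{n-2}$, $p=2^*-1$. By the work of Aubin and Talenti \cite{Au,Ta}, equality in the sharp Sobolev inequality $S\|u\|_{L^{2^*}}\le\|u\|$ is attained by the multiples of the \emph{Talenti bubbles}
\[
U_{z,\mu}(x)=(n(n-2))^{\frac{n-2}4}\Bigl(\frac{\mu}{\mu^2+|x-z|^2}\Bigr)^{\frac{n-2}2},\qquad z\in\R^n,\ \mu>0 .
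\]
Bianchi and Egnell \cite{BE} showed that this characterization is quantitatively stable.

The bubbles are also the only positive classical solutions of the Euler--Lagrange equation $\Delta u+u^p=0$ in $\R^n$ \cite{CGS}. The stability of this second characterization is measured by
\[
\Gamma(u)=\|\Delta u+|u|^{p-1}u\|_{H^{-1}} .
\]
A sum of weakly interacting bubbles has small $\Gamma$, so $u$ must be compared with the set $\mathcal T$ of all finite sums of bubbles (the empty sum included). Struwe \cite{St} proved that $\dist(u_k,\mathcal T)\to0$ whenever $u_k\ge0$, $\Gamma(u_k)\to0$ and $\|u_k\|$ is bounded.

Ciraolo, Figalli and Maggi \cite{CFM} obtained a linear rate in the case of one bubble. Figalli and Glaudo \cite{FG} extended it to any fixed number of bubbles for $n\le5$, and disproved it for $n\ge6$. The optimal rate for $n\ge6$ was then found by Deng, Sun and Wei \cite{DSW}. To state these results, put $\zeta(0)=0$, $\zeta(t)=1$ for $t\ge1$, and for $0<t\le1$
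\[
\zeta(t)=\begin{cases}t&\text{if }3\le n\le5,\\ t\,(1+|\log t|)^{1/2}&\text{if }n=6,\\ t^{p/2}&\text{if }n\ge7.\end{cases}
\]

\begin{theorem}[\cite{FG,DSW}]\label{thm:known}
Let $\nu\ge1$. Assume either that $u$ is within $\delta(n,\nu)$ of a sum of $\nu$ bubbles whose mutual interactions are at most $\delta(n,\nu)$, or that $u\ge0$ and $\bigl|\|u\|^2-\nu S^n\bigr|\le\frac12S^n$. Then there are $\nu$ bubbles such that $\|u-\sum_iU_i\|\le C(n,\nu)\,\zeta(\Gamma(u))$.
\end{theorem}

Related estimates are known for fractional and higher order operators \cite{CKW}, on closed manifolds \cite{CK}, on bounded domains \cite{JXZ} and on hyperbolic space \cite{WYY}. In all of them the number of bubbles is fixed in advance, and the constants depend on it in an unspecified way. They leave open what the equation says about an almost-solution of large energy.

\subsection{Main results}
Our first result holds for all nonnegative functions, with a dimensional constant.

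\begin{theorem}\label{thm:global}
For every $n\ge3$ there is $C=C(n)$ such that every nonnegative $u\in H^1(\R^n)$ satisfies
\[
\dist(u,\mathcal T)\le C\,E\,\zeta\bigl(E\,\Gamma(u)\bigr),\qquad E=1+\|\nabla u\|_{L^2}.
\]
In particular, $\dist(u,\mathcal T)\le CE^2\,\Gamma(u)$ if $3\le n\le5$.
\end{theorem}

The second is the corresponding form of the local theorem, in which $u$ may change sign.

\begin{theorem}\label{thm:local}
For every $n\ge3$ there are $\delta_0,C>0$, depending only on $n$, with the following property. Let $\nu\ge1$, let $\tilde U_1,\dots,\tilde U_\nu$ be bubbles with $\int\tilde U_i^p\tilde U_j\le\delta_0$ for $i\ne j$, and let $\|u-\sum_i\tilde U_i\|\le\delta_0$. Then there are bubbles $U_1,\dots,U_\nu$ such that
\[
\Bigl\|u-\sum_{i=1}^\nu U_i\Bigr\|\le C\sqrt\nu\,\zeta\bigl(\sqrt\nu\,\Gamma(u)\bigr),\qquad
\int U_i^pU_j\le C\sqrt\nu\,\Gamma(u)\quad(i\ne j).
\]
\end{theorem}

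Both distance estimates are optimal.

\begin{theorem}\label{thm:sharp}
For every $n\ge3$ there are $c,C,\nu_0>0$ such that, for all integers $\nu\ge\nu_0$ and all $0<\eps\le c$, some positive radial $u\in H^1(\R^n)$ satisfies
\[
c\nu\le\|u\|^2\le C\nu,\qquad \sqrt\nu\,\Gamma(u)\le C\eps,\qquad \dist(u,\mathcal T)\ge c\sqrt\nu\,\zeta(\eps).
\]
If $\eps$ is small in terms of $\nu$, then $u$ also satisfies the hypotheses of Theorem \ref{thm:local}.
\end{theorem}

Thus the best constant in the local part of Theorem \ref{thm:known} is of order $\nu$ for $n\le5$, and of order $\nu^{(p+2)/4}$ for $n\ge7$. If the number of bubbles is instead prescribed by the energy, as in the second part of that theorem, the best constant for $n\le5$ is of order $\nu^{3/2}$ (Corollary \ref{cor:prescribed}).

\subsection{Comments and remarks}
\begin{itemize}
\item Theorems \ref{thm:global} and \ref{thm:sharp} show what replaces the energy bound in Struwe's theorem. The Cerami condition $(1+\|u_k\|)\Gamma(u_k)\to0$ implies $\dist(u_k,\mathcal T)=o(1+\|u_k\|)$. On the other hand, there are positive functions with $\|u_k\|\to\infty$, $\Gamma(u_k)=O(\|u_k\|^{-1})$ and $\dist(u_k,\mathcal T)\ge c\|u_k\|$.
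\item The proof uses neither Struwe's theorem nor Theorem \ref{thm:known}. It does use a compactness argument based on \cite{CGS}, so the dependence of the constants on $n$ is not explicit.
\item Several ideas come from earlier work. The spectral inequality near a sum of bubbles and the use of dilations to detect interactions appear in \cite{Ba} and \cite{FG}. Starting from the most concentrated bubble is a feature of \cite{FG}. The correction of a sum of bubbles by a pointwise Lyapunov--Schmidt reduction and the arrangement of bubbles in a tree are used in \cite{DSW}. Our examples are built from the classical Fowler (or Delaunay) solutions, see \cite{CGS,KMPS}. The main new ingredients are the grouping into towers in Section \ref{sec:towers}, and an interaction estimate which applies before all the bubbles of $u$ have been found.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec:prelim} fixes the notation and introduces sparse families of bubbles. Theorems \ref{thm:global} and \ref{thm:local} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section \ref{sec:example}. The appendix contains three integral estimates.

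\section{Notation and preliminaries}\label{sec:prelim}

The constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$, as well as those denoted by $c$ and $C$, depend \emph{only on $n$}. We write $\ip uv=\int\nabla u\cdot\nabla v$, and $(f,v)$ for the duality between $H^{-1}$ and $H^1$. We set
\[
\kappa=\frac{n-2}2,\qquad\gamma=\frac2{n-1},\qquad\text{so that}\qquad\frac2n<\gamma<\frac2{n-2},\quad1+\gamma\le\min(2,p).
\]
Every bubble satisfies $-\Delta U=U^p$ and $\|U\|^2=\int U^{2^*}=S^n$. For bubbles $U_i=U_{z_i,\mu_i}$ we put
\[
D_{ij}^2=\mu_i^2+\mu_j^2+|z_i-z_j|^2,\qquad q_{ij}=q(U_i,U_j)=\bigl(\mu_i\mu_j/D_{ij}^2\bigr)^\kappa .
\]
By Lemma \ref{lem:two}, $\ip{U_i}{U_j}=\int U_i^pU_j\approx q_{ij}$. If $q(U,U')\gtrsim1$, then $U\approx U'$ pointwise.

\subsection{The sphere of a bubble and its spectrum}\label{sec:sphere}
The metric $U^{4/(n-2)}dx^2$ makes $\R^n\cup\{\infty\}$ a round sphere of fixed radius, which we call the \emph{sphere of $U$}. Its volume form is $U^{2^*}dx$, and its Laplacian $\Delta_U$ satisfies $-\Delta(U\chi)=U^p(-\Delta_U\chi+\chi)$.

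Let $Z^0,\dots,Z^n$ be the derivatives of $U$ with respect to $\mu,z_1,\dots,z_n$, normalized in $H^1$. They are orthonormal, and $|Z^\alpha|+(\mu+|x-z|)|\nabla Z^\alpha|\lesssim U$. By \cite[Appendix]{BE}, the problem $-\Delta\phi=\lambda U^{p-1}\phi$ has the eigenvalue $1$ with eigenspace $\R U$ and the eigenvalue $p$ with eigenspace spanned by the $Z^\alpha$. All other eigenvalues are at least some $\lambda_*(n)>p$.

\subsection{Sparse families}
Consider a finite family of bubbles, and let $\sigma=\sum_jU_j$. We write $i\prec j$ if $\mu_i<\mu_j$ and $|z_i-z_j|\le\mu_j$. We say that $i$ and $j$ are \emph{separated}, and write $i\perp j$, if $|z_i-z_j|>\max(\mu_i,\mu_j)$. Let
\[
a_j=\sum_{i\ne j}q_{ij},\quad a_j^-=\sum_{i\prec j}q_{ij},\quad a_j^+=\sum_{i\succ j}q_{ij},\quad s_j=\sum_{i\perp j}q_{ij},\quad\sep=\sum_js_j .
\]

\begin{definition}
The family is \emph{$\delta$-sparse} if $\max_ja_j\le\delta$ and $\sep\le\delta$.
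\end{definition}

The total interaction $\sum_ja_j$ of a sparse family may be arbitrarily large. We always take $\delta$ smaller than a dimensional constant. Up to the end of Section \ref{sec:main}, $o(1)$ denotes a quantity that tends to zero with $\delta$, uniformly in the family and in its cardinality. A $\delta$-sparse family has the following properties.
\begin{itemize}
\item[(P1)] If $i\ne j$, $\mu_i\le\mu_j$ and $|z_i-z_j|\le2\mu_j$, then $q_{ij}\approx(\mu_i/\mu_j)^\kappa$, and hence $\mu_i=o(\mu_j)$. So $a_j=a_j^-+a_j^++s_j$, and for fixed $i$ the scales $\mu_j$ with $j\succeq i$ increase at least geometrically.
\item[(P2)] If $l\prec i$, $j\ne i$ and $\mu_j\ge\mu_i$, then $D_{lj}\approx D_{ij}$, and hence $q_{lj}\approx q_{li}q_{ij}$.
\item[(P3)] $\sum_{j\succeq i}U_j\lesssim\max_{j\succeq i}U_j$. Indeed $U_j\approx\mu_j^\kappa(\mu_j+|x-z_i|)^{-2\kappa}$ for $j\succeq i$, and one sums two geometric series.
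\end{itemize}

\begin{lemma}\label{lem:max}
For a $\delta$-sparse family there is a nonnegative $T\in H^1$ such that
\begin{equation}\label{eq:max}
\sigma\le C\max_jU_j+T,\qquad\|T\|^2\lesssim\sep .
\end{equation}
Moreover, every bubble $U$ satisfies
\begin{equation}\label{eq:external}
\sum_jq(U,U_j)\lesssim\max_jq(U,U_j)+\sep^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Order the family so that $\mu_1\ge\mu_2\ge\cdots$, and set
\[
\Sigma_i=\sum_{j<i,\ j\perp i}U_j,\qquad T_i=\min(U_i,\Sigma_i),\qquad T=\sum_iT_i .
\]
Given a point, let $i$ be the last index for which $U_i>\Sigma_i$ there. At that point $\sum_{j>i}U_j\le T$, while $\sum_{j\le i}U_j=\Sigma_i+\sum_{j\succeq i}U_j\lesssim\max_jU_j$ by (P3).

Each $T_i$ is superharmonic, and on nonnegative superharmonic functions of $H^1$ the scalar product is nondecreasing in each argument. Thus $\|T_i\|^2\le\ip{U_i}{\Sigma_i}\lesssim s_i$, and $\ip{T_l}{T_i}\lesssim q_{li}$ if $l\perp i$. If $l\prec i$, then $\ip{T_l}{T_i}\le\ip{U_l}{\Sigma_i}\lesssim q_{li}s_i$ by (P2). Summing gives \eqref{eq:max}.

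Let $a$ and $\bar q$ be the sum and the maximum in \eqref{eq:external}. By \eqref{eq:max}, H\"older's inequality and Lemma \ref{lem:potential},
\[
a\approx\int U^p\sigma\lesssim\Bigl(\sum_j\int U^{p-\gamma}U_j^{1+\gamma}\Bigr)^{\frac1{1+\gamma}}+\|T\|\lesssim(\bar q^{\,\gamma}a)^{\frac1{1+\gamma}}+\sep^{1/2}.
\]
Young's inequality gives \eqref{eq:external}.
\end{proof}

\section{Sharp stability for any number of bubbles}\label{sec:main}

In this section we write $\Gamma=\Gamma(u)$, $E=1+\|u\|$ and $\eps=E\,\Gamma$.

\begin{definition}
A bubble $U$ is an \emph{$\eta$-bubble of $u$} if $\int U^p|u-U|\le\eta$ and $\ip u{Z^\alpha}=0$ for $0\le\alpha\le n$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
There is $\eps_0(n)>0$ such that, for every nonnegative $u\in H^1(\R^n)$ with $\eps\le\eps_0$, there is a finite (possibly empty) family of bubbles with
\[
\|u-\sigma\|\lesssim E\,\zeta(\eps),\qquad\max_ja_j+\sep\lesssim\eps .
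\]
Moreover $\ip u{U_j}\ge S^n/2$ for all $j$, and $\|(u-2\sigma)_+\|_{L^{2^*}}\lesssim\sqrt\eps$.
\end{theorem}

We extract the bubbles in order of decreasing height. The next proposition keeps the errors from accumulating. It applies when the extracted bubbles account for the part of $u$ above a height $M$, and it assumes nothing about the part below $M$. Its proof is postponed to Sections \ref{sec:missing}--\ref{sec:interaction}.

\begin{proposition}\label{prop:key}
There is $\delta(n)>0$ with the following property. Let $u\ge0$, $\eps\le\delta$ and $M\ge0$. Let $U_1,\dots,U_k$, with $k\ge0$, be a $\delta$-sparse family of $\delta$-bubbles of $u$ such that
\begin{equation}\label{eq:hyp}
\|U_j\|_{L^\infty}\ge M/8\quad\text{for all }j,\qquad\|(u-2\sigma-M)_+\|_{L^{2^*}}\le\delta .
\end{equation}
Then:
\begin{itemize}
\item[(a)] $\max_ja_j+\sep\lesssim\eps$;
\item[(b)] $u=V+w+\rho$ in $H^1$, where $0\le V\le2\sigma$, $\ 0\le w\lesssim M$, $\ 0\le-\Delta w\lesssim M^p$, and $\ip\sigma w+\|\rho\|^2\lesssim\eps$;
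\item[(c)] if $M=0$, then $\|u-\sigma\|\lesssim E\,\zeta(\eps)$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\delta$ as in the proposition. We choose small dimensional constants $\theta\ll\delta$, then $\eta\le\delta$, and finally $\eps_0$.

\emph{Step 1: the bubbles.} Two $\eta$-bubbles of $u$ satisfy $\int\min(U,U')^p|U-U'|\le2\eta$. After normalizing $U=U_{0,1}$, the condition $q(U,U')\ge\theta$ confines $U'$ to a compact set of parameters. Hence, for $\eta$ small,
\begin{equation}\label{eq:dichotomy}
q(U,U')\ge\theta\quad\Longrightarrow\quad\tfrac23U\le U'\le\tfrac32U .
\end{equation}
Every $\eta$-bubble satisfies $\ip uU\ge S^n/2$, and bubbles with diverging parameters tend weakly to zero. So the $\eta$-bubbles of $u$ lie in a compact set of parameters. We can therefore choose a maximal family $U_1,\dots,U_\nu$ of $\eta$-bubbles with $q_{ij}<\theta$ for $i\ne j$. Order it so that the heights $M_j=\|U_j\|_{L^\infty}$ are nonincreasing, and put $M_{\nu+1}=0$.

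Call a pair $(k,M)$ with $M>0$ \emph{admissible} if $M_{k+1}\le M/4$ and $U_1,\dots,U_k$ is a $\delta$-sparse family satisfying \eqref{eq:hyp}. The pair $(0,M)$ is admissible for large $M$.

\emph{Step 2: if $\eps_0$ is small, then $w\le M/2$ for every admissible pair.} Otherwise there is a sequence of counterexamples with $\eps\to0$. By scaling and translating, we may assume $M=1$ and $w(0)>1/2$. Put $U_0=U_{0,1}$.

By (b), the functions $w$ are uniformly Lipschitz, so a subsequence converges locally uniformly to a bounded function $w_\infty$. Moreover $w\ge1/4$ on a fixed ball, so $w\gtrsim U_0$ by the maximum principle. Consequently
\[
\int U_0^p\sigma=\sum_{j\le k}\int U_0U_j^p\lesssim\ip\sigma w\to0 .
\]
Since $\sigma^p\lesssim\sum_jU_j^p+T^p$ and $\sep\to0$, also $\int U_0\sigma^p\to0$. Together with $\|\rho\|\to0$, this gives $u\to w_\infty$ in $L^p_{\rm loc}$ and $\int U_0^p|u-w_\infty|\to0$. So $w_\infty$ is a bounded nonnegative solution of $-\Delta w_\infty=w_\infty^p$ with $w_\infty(0)\ge1/2$. By \cite{CGS} it is a bubble.

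The functions $(z,\mu)\mapsto\ip u{U_{z,\mu}}=\int U_{z,\mu}^pu$ converge locally uniformly to $\ip{w_\infty}{U_{z,\mu}}$, which has a strict maximum at the parameters of $w_\infty$. They therefore have local maxima converging to those parameters. Far along the sequence we obtain an $\eta$-bubble $U$ of $u$, of height at least $2/5$, with $q(U,U_j)\lesssim\int U_0^p\sigma\to0$ for $j\le k$. By maximality, $q(U,U_j)\ge\theta$ for some $j>k$. Then \eqref{eq:dichotomy} gives $M_j\ge4/15>1/4$, which contradicts admissibility.

\emph{Step 3: iteration.} Let $(k,M)$ be admissible. By Step 2,
\[
\|(u-2\sigma-M/2)_+\|_{L^{2^*}}\le\|\rho\|_{L^{2^*}}\le C\sqrt\eps\le\delta .
\]
If $M_{k+1}<M/8$, then $(k,M/2)$ is admissible. Otherwise $(k+1,M)$ is admissible. Indeed, (a) and \eqref{eq:external} give $\sum_{j\le k}q_{k+1,j}\lesssim\theta+\sqrt\eps$, so by (a) the enlarged family is $\delta$-sparse.

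The second alternative occurs at most $\nu$ times. Hence $M\to0$ along the iteration, and eventually $k=\nu$. By monotone convergence the full family satisfies \eqref{eq:hyp} with $M=0$. A last application of the proposition, in which $w=0$, proves the theorem.
\end{proof}

\subsection{Consequences of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $\eps\le\eps_0$, apply Theorem \ref{thm:main}. Otherwise $\dist(u,\mathcal T)\le\|u\|\lesssim E\zeta(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\tilde\sigma=\sum_i\tilde U_i$, and let $c_0\ll\delta_0$ be a dimensional constant. If $\sqrt\nu\,\Gamma\ge c_0$, take $U_i=\tilde U_i$. Assume from now on that $\sqrt\nu\,\Gamma<c_0$.

Testing with the negative part of $u$ gives $\|u_-\|^2\le\int u_-^{2^*}+\Gamma\|u_-\|$. Since $\|u_-\|_{L^{2^*}}\lesssim\delta_0$, we get $\|u_-\|\lesssim\Gamma$, and then $\Gamma(u_+)\lesssim\Gamma$. So we may assume that $u\ge0$ and $\|u-\tilde\sigma\|\le2\delta_0$. By Lemma \ref{lem:universal},
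\[
\|u\|^2=\ip u{\tilde\sigma}+\ip u{u-\tilde\sigma}\lesssim\nu+\|u\| .
\]
Thus $E\lesssim\sqrt\nu$, and Theorem \ref{thm:main} provides bubbles $U_1,\dots,U_k$ with the required estimates. It remains to show that $k=\nu$.

For each $i$ we have $S^n/2\le\int\tilde U_i^pu\le2\ip\sigma{\tilde U_i}+C\sqrt\eps$. By \eqref{eq:external} there is $j(i)$ with $q(\tilde U_i,U_{j(i)})\gtrsim1$. So $\tilde U_i\approx U_{j(i)}$, with constants independent of $\delta_0$. For $\delta_0$ small, the map $i\mapsto j(i)$ is therefore injective. If some $j$ were not in its image, we would have $S^n/2\le\ip u{U_j}\le\ip{\tilde\sigma}{U_j}+C\delta_0\lesssim a_j+\delta_0$, which is impossible.
\end{proof}

\begin{corollary}\label{cor:prescribed}
Let $3\le n\le5$, $\nu\ge1$, $u\ge0$ and $\bigl|\|u\|^2-\nu S^n\bigr|\le\frac12S^n$. Then $u$ is within $C(n)\nu^{3/2}\Gamma(u)$ of a sum of exactly $\nu$ bubbles. The order $\nu^{3/2}$ is optimal.
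\end{corollary}

\begin{proof}
Here $\nu\eps\approx\nu^{3/2}\Gamma$. If $\eps>\eps_0$, any $\nu$ bubbles will do. Otherwise Theorem \ref{thm:main} gives $k$ bubbles with $\|u-\sigma\|\lesssim\sqrt\nu\,\eps$ and $\|\sigma\|^2=kS^n+O(k\eps)$. Hence $|k-\nu|\le\frac12+C\nu\eps$. As $k-\nu$ is an integer, $|k-\nu|\lesssim\nu\eps$, and it suffices to add or remove $|k-\nu|$ bubbles. Optimality is proved in Section \ref{sec:energy}.
\end{proof}

\subsection{The missing estimate}\label{sec:missing}
We first describe the proof of Proposition \ref{prop:key}. If every bubble is concentrated about its own center at unit rate, then $q_{ij}$ decreases at a rate comparable to $q_{ij}|z_i-z_j|^2/D_{ij}^2$. The corresponding test function has norm $O(E)$, so one expects the sum of these rates to be $O(\eps)$.

The difficulty is that nearly concentric pairs contribute almost nothing to this sum, while each of them contributes an error to the expansion of the equation. We therefore group such bubbles into towers and dilate each tower as a whole. By scale invariance, the internal contribution of a tower is then exactly zero. The remaining errors involve two different towers, and Lemma \ref{lem:errors} shows that they can be absorbed. The bubbles not yet extracted form the background $w$, whose contribution has a favorable sign.

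In Sections \ref{sec:local}--\ref{sec:towers} we fix a nonempty $\delta$-sparse family.

\subsection{Localization without cutoff functions}\label{sec:local}

\begin{lemma}\label{lem:local}
For $\phi\in H^1$ put $\phi_j=\phi\,U_j/\sigma$. Then, for every measurable set $\Omega$,
\begin{gather}
\sum_j\|\phi_j\|^2\le\|\phi\|^2,\qquad\sum_j\int\frac{U_j^p}\sigma\phi^2\le\|\phi\|^2,\label{eq:partition}\\
\sum_j\Bigl(\int U_j^p|\phi|\Bigr)^2\lesssim\|\phi\|^2,\label{eq:bessel}\\
\int_\Omega\sigma^{p-1}\phi^2\lesssim\Bigl(\max_j\Bigl(\int_\Omega U_j^{2^*}\Bigr)^{2/n}+o(1)\Bigr)\|\phi\|^2 .\label{eq:hardy}
\end{gather}
In particular $\|g\|_{H^{-1}}^2\lesssim\int\sigma^{1-p}g^2$ for every function $g$. Moreover
\begin{equation}\label{eq:residual}
\Bigl\|\sigma^p-\sum_jU_j^p\Bigr\|_{H^{-1}}^2\lesssim\sum_j\zeta(a_j)^2+\sep^p .
\end{equation}
\end{lemma}

\begin{proof}
By density, take $\phi\in C_c^\infty$ and let $\chi=\phi/\sigma$. We apply the ground state identity $\|v\chi\|^2=\int v^2|\nabla\chi|^2-\int v\,\Delta v\,\chi^2$ to $v=\sigma$ and to $v=U_j$. Since $\sum_jU_j^2\le\sigma^2$ and $U_j\le\sigma$, we obtain \eqref{eq:partition}. Then \eqref{eq:bessel} follows from the Cauchy--Schwarz inequality and $\int U_j^p\sigma\lesssim1$.

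By \eqref{eq:max}, at each point either $\sigma\le2T$, or $\sigma\lesssim U_j$ for some $j$. Therefore
\begin{align*}
\sigma^{p-1}\phi^2&\lesssim T^{p-1}\phi^2+\sum_jU_j^{p-1}\phi_j^2,\\
0\le\Bigl(\sigma^p-\sum_jU_j^p\Bigr)|\phi|&\lesssim T^p|\phi|+\sum_jU_j^{p-1}\min(U_j,\sigma-U_j)\,|\phi_j| .
\end{align*}
We integrate and use \eqref{eq:partition} together with the H\"older and Sobolev inequalities. The first line gives \eqref{eq:hardy}. The second, combined with Lemma \ref{lem:potential}, gives \eqref{eq:residual}.
\end{proof}

\subsection{A uniform spectral inequality}
For coefficients $c_j^\alpha$, we denote by $|c_j|$ and $|\mathbf c|$ the Euclidean norms of $(c_j^\alpha)_\alpha$ and $(c_j^\alpha)_{j,\alpha}$.

\begin{lemma}\label{lem:linear}
If $\phi\in H^1$ solves $-\Delta\phi-p\sigma^{p-1}\phi=g+\sum_{j,\alpha}c_j^\alpha U_j^{p-1}Z_j^\alpha$, then
\[
\|\phi\|^2+|\mathbf c|^2\lesssim\|g\|_{H^{-1}}^2+\sum_{j,\alpha}\ip\phi{Z_j^\alpha}^2 .
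\]
\end{lemma}

\begin{proof}
Let $\Omega=\{\sigma>(1+\sqrt\delta)\max_jU_j\}$. Then $\int_\Omega U_j^{2^*}\le\delta^{-1/2}\int U_j^p(\sigma-U_j)=o(1)$. Using \eqref{eq:hardy} on $\Omega$, we find
\[
\int\sigma^{p-1}\phi^2\le\sum_j\int U_j^{p-1}\phi_j^2+o(1)\|\phi\|^2 .
\]
Let $\xi_j$ range over $U_j,Z_j^0,\dots,Z_j^n$. By the Cauchy--Schwarz inequality,
\[
\ip{\phi-\phi_j}{\xi_j}^2\lesssim\Bigl(\int U_j^p\frac{\sigma-U_j}\sigma|\phi|\Bigr)^2\lesssim a_j\int\frac{U_j^p}\sigma\phi^2 .
\]
We apply the spectral gap of Section \ref{sec:sphere} to each $\phi_j$ and sum using \eqref{eq:partition}. This gives
\begin{equation}\label{eq:spectral}
\int\sigma^{p-1}\phi^2\le\bigl(\lambda_*^{-1}+o(1)\bigr)\|\phi\|^2+C\sum_{j,\xi_j}\ip\phi{\xi_j}^2 .
\end{equation}

Next let $\omega_j=\int(\sigma^{p-1}-U_j^{p-1})U_j|\phi|$. Then
\[
\omega_j^2\le\int U_j(\sigma^p-U_j^p)\cdot\int\sigma^{p-2}U_j\phi^2 .
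\]
The first factor is at most a constant times $\int U_j^p(\sigma-U_j)+\int U_j(\sigma-U_j)^p$. This is $O(a_j+\sep^{p/2})$, by \eqref{eq:max} for the family with $U_j$ removed. So $\sum_j\omega_j^2=o(1)\|\phi\|^2$. Testing the equation with $U_j$ and $Z_j^\alpha$ gives
\[
|\ip\phi{U_j}|+|c_j|\lesssim\omega_j+\sum_{\xi_j}|(g,\xi_j)|+\sum_{i\ne j}q_{ij}|c_i| .
\]
The matrix $(q_{ij})_{i\ne j}$ has norm at most $\delta$ on $\ell^2$. Applying \eqref{eq:bessel} to $(-\Delta)^{-1}g$, we deduce
\[
\sum_j\ip\phi{U_j}^2+|\mathbf c|^2\lesssim\|g\|_{H^{-1}}^2+o(1)\|\phi\|^2 .
\]
Finally, testing with $\phi$ gives $\|\phi\|^2=p\int\sigma^{p-1}\phi^2+(g,\phi)+\frac1p\sum c_j^\alpha\ip\phi{Z_j^\alpha}$. Since $p<\lambda_*$, the lemma follows from \eqref{eq:spectral}.
\end{proof}

\subsection{Towers of bubbles}\label{sec:towers}
Fix $\beta=\beta(n)$ with $2/n<2\beta<\gamma$, and fix a level $t>0$. All constants will be independent of $t$.

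Call $j$ \emph{balanced} if $\min(a_j^-,a_j^+)\ge a_j/4$. Whenever $a_j^->0$, choose an index $j_*\prec j$ of largest scale. We draw a \emph{link} $j_*\to j$ if the following three conditions hold:
\begin{itemize}
\item[(L1)] both $j_*$ and $j$ are balanced;
\item[(L2)] $t\notin(\mu_{j_*},\mu_j]$;
\item[(L3)] $|z_{j_*}-z_j|\le(a_j^-)^\beta\mu_j$.
\end{itemize}

If $i\to j$, then $j$ has the smallest scale among the indices $l\succ i$. Indeed, if $l\succ i$, $l\ne j$ and $\mu_l\le\mu_j$, then (L3) and (P1) give $l\prec j$, contradicting the choice of $i=j_*$. So each index has at most one outgoing link, and the links partition the family into chains. We call these chains \emph{towers}; they may be singletons.

Let $A(j)$ be the tower containing $j$, let $z_A$ be the center of the bubble of smallest scale in $A$, and put $y_j=z_j-z_{A(j)}$. We have $\mu_{j_*}\lesssim(a_j^-)^{1/\kappa}\mu_j$ and $1/\kappa>\beta$. Hence induction along a tower gives
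\begin{equation}\label{eq:offset}
|y_j|\le2(a_j^-)^\beta\mu_j,\qquad|z_i-z_j|\le3(a_j^-)^\beta\mu_j\quad\text{if }i\in A(j),\ \mu_i<\mu_j .
\end{equation}
In particular, separated indices lie in different towers. Define
\[
e_j=\sum_{i\notin A(j)}q_{ij},\qquad g_j=\sum_{i\notin A(j)}q_{ij}\frac{|z_i-z_j|^2}{D_{ij}^2},\qquad G=\sum_jg_j,\qquad\Phi(t)=\sum_{\mu_i<t\le\mu_j}q_{ij},
\]
so that $s_j\le3g_j$. The dilations will control the quantity $Q$ below, up to errors of size $X$ and $X'$:
\[
Q=G+\Phi(t)+\sum_{j\text{ unbalanced}}a_j,\qquad X=\sum_ja_j^\gamma e_j,\qquad X'=\sum_j\sum_{i\notin A(j)}q_{ij}\frac{|y_j|^2}{D_{ij}^2}.
\]

\begin{lemma}\label{lem:errors}
$X+X'=o(1)\,Q$.
\end{lemma}

\begin{proof}
\emph{Step 1.} For $j$ with $a_j^->0$, let $\ell_j$ be the sum of $q_{ij}$ over those $i\prec j$ with $i\perp j_*$. We claim that
\begin{equation}\label{eq:light}
\sum_j\ell_j(a_j^-)^{2/n}\lesssim G .
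\end{equation}
Fix $i\prec j$ with $i\perp j_*$. An index $l\prec j$ that is not separated from $i$ satisfies $l\succeq i$ or $l\prec i$. By (P1) and (P2), such indices contribute $O(q_{j_*j})$ to $a_j^-$. Since $j_*$ is separated from $i$, it follows that $a_j^-\lesssim\sum_{l\prec j,\,l\perp i}q_{lj}$. Therefore
\begin{equation}\label{eq:pairs}
\ell_ja_j^-\lesssim\sum_{i,l\prec j,\ i\perp l}q_{ij}q_{lj}.
\end{equation}

Put $R_j=(a_j^-)^{1/n}\mu_j$. The indices $i\prec j$ with $|z_i-z_j|>R_j$ are outside $A(j)$ by \eqref{eq:offset}, so the sum of $q_{ij}$ over them is $O(g_j(a_j^-)^{-2/n})$. Let $P_j$ be the set of pairs in \eqref{eq:pairs} with both centers within $R_j$ of $z_j$. Multiplying \eqref{eq:pairs} by $(a_j^-)^{2/n-1}=(\mu_j/R_j)^{2\kappa}$, we obtain
\[
\ell_j(a_j^-)^{2/n}\lesssim g_j+\sum_{(i,l)\in P_j}(\mu_i\mu_l)^\kappa R_j^{-2\kappa}.
\]

Fix a separated pair $(i,l)$. If it belongs to $P_j$, then $R_j\gtrsim D_{il}$. If it also belongs to $P_m$, with $m\ne j$ and $\mu_j\le\mu_m$, then $|z_j-z_m|\le R_j+R_m\le\mu_m$. Thus $j\prec m$ and $R_m\gtrsim(\mu_j/\mu_m)^{\kappa/n}\mu_m$, which implies $R_m\ge2\mu_j\ge2R_j$. So the contributions of $(i,l)$ for the various $j$ are dominated by a geometric series with sum $O(q_{il})$. Since $\sep\le3G$, this proves \eqref{eq:light}.

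\emph{Step 2.} Write $e_j=s_j+e_j^-+e_j^+$, where $e_j^-$ and $e_j^+$ collect the terms with $i\prec j$ and $i\succ j$. If $j_*\to j$, then (P2) gives $e_j^-\le\ell_j+Cq_{j_*j}e_{j_*}$. Since $2\beta>2/n$ and $\gamma\le1$, \eqref{eq:light} implies
\begin{equation}\label{eq:linked}
\sum_{j:\ j_*\to j}e_j^-(a_j^-)^{2\beta}=o(1)(G+X).
\end{equation}
If there is no link into $j$, then $j_*\notin A(j)$ and $e_j^-\le\ell_j+Cq_{j_*j}$. When (L1) or (L2) fails, $q_{j_*j}$ is one of the terms in $Q$. When (L3) fails, $q_{j_*j}(a_j^-)^{2\beta}\lesssim g_j$. As $\gamma>2\beta$, we conclude that
\[
Y:=\sum_je_j^-(a_j^-)^\gamma=o(1)(Q+X).
\]

\emph{Step 3.} The unbalanced indices and the terms $a_j^\gamma s_j$ contribute $o(1)Q$ to $X$. For balanced $j$, the terms $a_j^\gamma e_j^-$ add up to $O(Y)$.

Now let $j$ be balanced with $e_j^+>0$, and let $l\succ j$ have the smallest scale. Then $a_j\lesssim a_j^+\lesssim q_{jl}$. If $l\notin A(j)$, then $a_j^\gamma e_j^+\lesssim q_{jl}(a_l^-)^\gamma$, and these terms add up to $O(Y)$. If $l\in A(j)$, then $e_j^+\lesssim q_{jl}e_l$ by (P2), and these terms add up to $O(\delta^\gamma\sum_la_le_l)=o(1)X$. Altogether $X=o(1)(Q+X)$, that is, $X=o(1)Q$.

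In $X'$, the separated pairs contribute $o(1)\sep$ by \eqref{eq:offset}. The pairs with $i\prec j$ are controlled by \eqref{eq:offset} and \eqref{eq:linked}, because $y_j=0$ unless $j_*\to j$. If $i\succ j$, then $|y_j|^2/D_{ij}^2\le(\mu_j/\mu_i)^2\lesssim a_j^\gamma$, so these pairs contribute $O(X)$.
\end{proof}

Put $\sigma_A=\sum_{j\in A}U_j$, and let $\Lambda_A=(x-z_A)\cdot\nabla+\kappa$ be the generator of the dilations about $z_A$.

\begin{lemma}\label{lem:forces}
Let $w=(-\Delta)^{-1}b$, where $0\le b\in L^{2^*/p}$ vanishes on $\bigcup_jB(z_j,4\mu_j)$. Set
\[
b_j=\ip{U_j}w,\qquad F_A=-\ip{\Lambda_A\sigma_A}{\sigma-\sigma_A+w}.
\]
Then $Q+\sum_jb_j\lesssim\sum_A|F_A|$.
\end{lemma}

\begin{proof}
For $j\in A$ and $|x-z_j|\ge4\mu_j$ we have
\[
-\Lambda_AU_j=\kappa U_j\,\frac{|x-z_j|^2-\mu_j^2+2y_j\cdot(x-z_j)}{\mu_j^2+|x-z_j|^2}\approx U_j .
\]
Hence $-\ip{\Lambda_AU_j}w\approx b_j$.

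The flow of $\Lambda_{A(i)}$ moves the parameters of $U_i$ with velocity $\dot\mu_i=-\mu_i$, $\dot z_i=-y_i$. By Lemma \ref{lem:two},
\[
F_{ij}:=-\ip{\Lambda_{A(i)}U_i}{U_j}=\hat q_{ij}\Bigl(1-\frac{2\mu_i^2+2(z_i-z_j)\cdot y_i}{D_{ij}^2}\Bigr),
\]
where $\hat q_{ij}=\kappa q_{ij}\Psi'(q_{ij})=(c_*+o(1))q_{ij}$ is symmetric and $c_*=c_*(n)>0$. Thus $F_{ij}=(c_*+o(1))q_{ij}$ if $\mu_i\le\mu_j$. For every pair,
\[
F_{ij}+F_{ji}=2\hat q_{ij}\frac{|z_i-z_j|^2-(z_i-z_j)\cdot(y_i-y_j)}{D_{ij}^2}\ge\hat q_{ij}\frac{|z_i-z_j|^2-2|y_i|^2-2|y_j|^2}{D_{ij}^2}.
\]

Summing $F_A$ over all towers gives at least $c(G+\sum_jb_j)-CX'$. By (L2), the scales in a tower are either all less than $t$ or all at least $t$. Summing $F_A$ over the towers of the first kind gives at least $c\,\Phi(t)-CX'$.

An unbalanced index $j$ is a tower by itself, so $y_j=0$ and
\[
F_{\{j\}}=c_*(a_j^+-a_j^-)+o(a_j)+O(g_j+b_j).
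\]
For such an index $|a_j^+-a_j^-|+s_j\ge a_j/2$, and hence $a_j\lesssim|F_{\{j\}}|+g_j+b_j$. We have shown that $Q+\sum_jb_j\lesssim\sum_A|F_A|+X'$. The last term is absorbed by Lemma \ref{lem:errors}.
\end{proof}

Next we correct each tower so that it solves the equation up to Lagrange multipliers.

\begin{lemma}\label{lem:tower}
For every tower $A$ there is a positive $V_A\in H^1$ such that
\[
-\Delta V_A=V_A^p+r_A,\qquad r_A=\sum_{j\in A,\,\alpha}c_j^\alpha U_j^{p-1}Z_j^\alpha,\qquad\ip{V_A}{Z_j^\alpha}=0\quad(j\in A),
\]
and
\begin{equation}\label{eq:corrector}
|c_j|\lesssim a_j^\gamma,\qquad|V_A-\sigma_A|+|x-z_A|\,|\nabla(V_A-\sigma_A)|\lesssim\sum_{j\in A}a_j^\gamma U_j .
\end{equation}
Moreover $\Lambda_AV_A\in H^1$, $|\Lambda_AV_A|\lesssim V_A$, $|(\Lambda_A+2)r_A|\lesssim\sum_{j\in A}|c_j|U_j^p$, and
\begin{equation}\label{eq:pohozaev}
-\Delta\Lambda_AV_A=pV_A^{p-1}\Lambda_AV_A+(\Lambda_A+2)r_A,\qquad\int r_A\,\Lambda_AV_A=0 .
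\end{equation}
\end{lemma}

\begin{proof}
For $A=\{j\}$ take $V_A=U_j$. In general, assume $z_A=0$. Then $U_j\approx\mu_j^\kappa(\mu_j+|x|)^{-2\kappa}$ for $j\in A$, and hence
\begin{equation}\label{eq:weight}
\Bigl(\frac{\sigma_A-U_j}{U_j}\Bigr)^\gamma\lesssim a_j^\gamma m_j,\qquad m_j:=\Bigl(\frac{|x|}{\mu_j}+\frac{\mu_j}{|x|}\Bigr)^{(n-2)\gamma}.
\end{equation}
Since $(n-2)\gamma<2$, the function $m_j$ has a dimensional bound in $L^s$ on the sphere of $U_j$, for some $s>n/2$. For the same reason $|x|^2m_jU_j^{p-1}\lesssim1$.

Suppose that $|g|\le m_jU_j^p$ and $d\in\R^{n+1}$, $|d|\le1$. By the Fredholm alternative on the sphere, the problem
\begin{equation}\label{eq:single}
-\Delta v-pU_j^{p-1}v=g+\sum_\alpha c_j^\alpha U_j^{p-1}Z_j^\alpha,\qquad\ip v{Z_j^\alpha}=d^\alpha,
\end{equation}
has a unique solution $(v,c_j)$ with $v\in H^1$. It satisfies $|c_j|+\|v/U_j\|_{W^{2,s}}\lesssim1$, so $v/U_j$ is bounded in a H\"older space. The interior gradient estimate on $B(x,|x|/2)$ then gives $|v|+|x||\nabla v|\lesssim U_j$.

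Partition $\R^n$ into sets $\Omega_j$, $j\in A$, on which $U_j=\max_{i\in A}U_i$. Consider the tuples $(v_j)_{j\in A}$ such that $v_j/U_j$ is continuous on the sphere and $|v_j|\le Ka_j^\gamma U_j$. Put $V_j=U_j+v_j$ and $V_A=\sum_{j\in A}V_j$. We define a new tuple by solving \eqref{eq:single}, for each $j$, with
\[
g=V_j^p-U_j^p-pU_j^{p-1}v_j+\mathbf 1_{\Omega_j}\Bigl(V_A^p-\sum_{i\in A}V_i^p\Bigr),\qquad d^\alpha=-p\int U_j^{p-1}Z_j^\alpha\,(V_A-V_j).
\]
On $\Omega_j$ we have $\sigma_A\lesssim U_j$ by (P3), so the last term of $g$ is $O(U_j^{p-1}\min(U_j,\sigma_A-U_j))$. By \eqref{eq:weight},
\[
|g|\lesssim(1+K^2\delta^\gamma)\,a_j^\gamma m_jU_j^p,\qquad|d|\lesssim a_j .
\]
For $K$ large and then $\delta$ small, this defines a continuous compact map of our convex set of tuples into itself. Schauder's theorem gives a fixed point. Summing its equations over $j$, we obtain the equation for $V_A$ and \eqref{eq:corrector}, and the choice of $d$ gives the orthogonality.

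The function $V_A$ is smooth by elliptic regularity. The pointwise bounds follow from \eqref{eq:corrector} and $|y_j|\le\mu_j$. The first identity in \eqref{eq:pohozaev} follows from $\Delta\Lambda_A=(\Lambda_A+2)\Delta$. It shows that $\Lambda_AV_A$, which vanishes at infinity, has Laplacian $O(\sum_{j\in A}U_j^p)$, and so belongs to $H^1$. Finally, $\int r_A\Lambda_AV_A=\ip{V_A}{\Lambda_AV_A}-\int V_A^p\Lambda_AV_A$, and both terms vanish by scale invariance.
\end{proof}

\subsection{The interaction estimate}\label{sec:interaction}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $f=-\Delta u-u^p$ and $\psi=(u-2\sigma-M)_+$. Since $\int U_j^pu\ge S^n/2$, \eqref{eq:bessel} gives $k\lesssim\|u\|^2$.

\emph{Step 1: the background.} For a large dimensional constant $L$, let
\[
\mathcal D=\{3\sigma<u\le LM\}\setminus\bigcup_jB(z_j,4\mu_j),\qquad b=u^p\mathbf 1_{\mathcal D},\qquad w=(-\Delta)^{-1}b .
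\]
If $M=0$, then $w=0$. Otherwise we may scale so that $M=1$. On $\mathcal D$ we have $u\le3(1+\psi)$, so $b\lesssim\min(u,1)^p+\min(\psi,L)^p$. Split the Newtonian potentials of these two terms at distances $1$ and $R$, respectively. Lemma \ref{lem:universal} and H\"older's inequality give
\[
w(x)\lesssim1+\int U_{x,1}u^p+L^pR^2+\delta^pR^{-\kappa}\lesssim1
\]
for $R=L^{-p/2}$ and $\delta$ small in terms of $L$. The final constant is independent of $L$. So we can fix $L\ge6$ such that $w\le LM/6$.

Next, testing $f$ with $U_j$ gives
\[
\int U_j\bigl(u^p-U_j^p-pU_j^{p-1}(u-U_j)\bigr)=(1-p)\int U_j^p(u-U_j)-(f,U_j)\lesssim\delta .
\]
The integrand on the left is nonnegative, and is at least $cU_ju^p$ on $\mathcal D$. Hence $b_j=\int U_jb\lesssim\delta$.

\emph{Step 2: the remainder.} Fix $t>0$, form the towers, and set
\[
V=\sum_AV_A,\qquad r=\sum_Ar_A,\qquad\rho=u-V-w,\qquad\tilde w=\min(w,\sigma).
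\]
By \eqref{eq:corrector}, $V=(1+o(1))\sigma$. The remainder solves
\begin{equation}\label{eq:rho}
-\Delta\rho-pV^{p-1}\rho=f+I+N-r,
\end{equation}
where
\[
I=V^p-\sum_AV_A^p+pV^{p-1}\tilde w,\qquad N=u^p\mathbf 1_{\mathcal D^c}-V^p-pV^{p-1}(\tilde w+\rho).
\]

Put $m=\tilde w+|\rho|$ and $\mathcal H=\{u>\max(3\sigma,LM)\}$. On $\mathcal H$ we have $\rho\ge u/6$ and $\psi\ge u/6$, so $u^p\lesssim\psi^{p-1}\rho$. If $k=0$, then \eqref{eq:rho} reads $-\Delta\rho=f+u^p\mathbf 1_{\mathcal H}$. This gives $\|\rho\|\lesssim\Gamma$ and proves the proposition, so assume $k\ge1$.

Outside $\mathcal H$ we have $u\mathbf 1_{\mathcal D^c}\lesssim\sigma$, because $\sigma\gtrsim M$ on the balls $B(z_j,4\mu_j)$. Where $m\le\sigma/4$, we have $\tilde w=w$, the point is not in $\mathcal D$, and Taylor's formula gives $|N|\lesssim\sigma^{p-2}m^2$. Altogether
\begin{equation}\label{eq:N}
|N|\lesssim\sigma^{p-1}m\min(1,m/\sigma)+\mathbf 1_{\mathcal H}\,\psi^{p-1}|\rho| .
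\end{equation}

We have $\int U_j^pm\le\int U_j^p(|u-U_j|+|V-U_j|+2w)\le\tau^2$ for some $\tau=o(1)$ independent of $j$. So $\Omega=\{m>\tau\sigma\}$ satisfies $\int_\Omega U_j^{2^*}\le\tau$. By \eqref{eq:hardy}, $\int\sigma^{p-1}\min(1,m/\sigma)^2\phi^2=o(1)\|\phi\|^2$ for all $\phi\in H^1$. Write $\mathcal W=\int\sigma^{p-1}\tilde w^2$. From \eqref{eq:N}, the bound $\|\psi\|_{L^{2^*}}\le\delta$ and the inequality $\sigma\lesssim\rho$ on $\mathcal H$, we get
\begin{equation}\label{eq:Nbounds}
\|N\|_{H^{-1}}^2=o(1)(\mathcal W+\|\rho\|^2),\qquad\int\sigma|N|\lesssim\mathcal W+\|\rho\|^2 .
\end{equation}

Let $W_A=V-V_A+w$, so that $W_A\approx\sigma-\sigma_A+w$. For $j\in A$, both $u$ and $V_A$ are orthogonal to $Z_j^\alpha$. Hence $|\ip\rho{Z_j^\alpha}|=|\ip{W_A}{Z_j^\alpha}|\lesssim e_j+b_j$. By \eqref{eq:hardy}, replacing $V^{p-1}$ by $\sigma^{p-1}$ on the left of \eqref{eq:rho} costs $o(1)\|\rho\|$ in $H^{-1}$. Lemma \ref{lem:linear} now yields
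\begin{equation}\label{eq:remainder}
\|\rho\|^2+|\mathbf c|^2\lesssim\Gamma^2+\|I\|_{H^{-1}}^2+\mathcal W+\sum_j(e_j+b_j)^2 .
\end{equation}

\emph{Step 3: the interaction term.} Let $F_A$ be as in Lemma \ref{lem:forces}, and put
\[
\mathcal F=\sum_A|F_A|,\qquad\err=T^{2^*}+\sum_A\sum_{j\in A}U_j^{p-\gamma}W_A^{1+\gamma}.
\]
By Lemmas \ref{lem:errors} and \ref{lem:forces} and the bound $b_j\lesssim\delta$, each of
\begin{equation}\label{eq:small}
\sum_ja_j^\gamma(e_j+b_j),\qquad\sum_j(e_j+b_j)^{1+\gamma},\qquad\sep^{2^*/2}
\end{equation}
is $o(1)\mathcal F$. By Lemmas \ref{lem:max} and \ref{lem:potential}, so is $\int\err$.

Our test function is $\varphi=\sum_A\varphi_A$, where $\varphi_A=\operatorname{sign}(F_A)\Lambda_AV_A$. It satisfies $|\varphi|\lesssim\sigma$ and $|\Delta\varphi|\lesssim\sum_jU_j^p$, so $\|\varphi\|^2\lesssim k\lesssim E^2$. We claim that, pointwise,
\begin{equation}\label{eq:pointwise}
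\sigma^{1-p}I^2\lesssim\err,\qquad I\varphi=\sum_ApV_A^{p-1}\varphi_AW_A+O(\err).
\end{equation}

Fix a point, let $U_j$ be the largest bubble there, and let $A=A(j)$. If $i$ belongs to a tower $A'\ne A$, then $U_i\le U_j\lesssim W_{A'}$. Since $V_{A'}^p\lesssim\sum_{i\in A'}U_i^p$ by (P3), the terms with $A'\ne A$ in \eqref{eq:pointwise} add up to $O(\err)$.

If $W_A>U_j$, the same argument applies to the term of $A$. In this case $\sigma^{2^*}\lesssim U_j^{2^*}+T^{2^*}\le\err$, and \eqref{eq:pointwise} follows from $0\le I\lesssim\sigma^p$. If instead $W_A\le U_j$, then $\sigma\approx V_A\approx U_j$ and $\tilde w=w$. Hence
\[
I=pV_A^{p-1}W_A+O(U_j^{p-2}W_A^2+W_A^p),\qquad\varphi=\varphi_A+O(W_A),
\]
and \eqref{eq:pointwise} follows from $1+\gamma\le\min(2,p)$.

Since $\sigma^{p-1}\tilde w\lesssim I$, the first bound in \eqref{eq:pointwise} gives $\|I\|_{H^{-1}}^2+\mathcal W=o(1)\mathcal F$. Thus \eqref{eq:remainder} becomes
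\begin{equation}\label{eq:rhosmall}
\|\rho\|^2+|\mathbf c|^2\lesssim\Gamma^2+o(1)\mathcal F .
\end{equation}

\emph{Step 4: testing.} Pairing \eqref{eq:rho} with $\varphi$ gives
\begin{equation}\label{eq:test}
-\int I\varphi=(f,\varphi)+\int N\varphi-\int r\varphi+\int\rho\,(\Delta\varphi+pV^{p-1}\varphi).
\end{equation}
The first term on the right is $O(\eps)$, and the second is controlled by \eqref{eq:Nbounds}. In the third, the diagonal terms $\int r_A\varphi_A$ vanish by \eqref{eq:pohozaev}, so it is $O(\sum_j|c_j|e_j)=O(X)$. For the last one, \eqref{eq:pohozaev} gives
\[
|\Delta\varphi+pV^{p-1}\varphi|\lesssim\sum_A(V^{p-1}-V_A^{p-1})V_A+\sum_j|c_j|U_j^p\le I+\sum_j|c_j|U_j^p .
\]
By \eqref{eq:bessel}, this term is $O(\|\rho\|(\|I\|_{H^{-1}}+|\mathbf c|))$. In view of \eqref{eq:rhosmall} and $\Gamma^2\le\eps$, the right side of \eqref{eq:test} is $O(\eps)+o(1)\mathcal F$.

To compute the left side, we use \eqref{eq:pohozaev} to write
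\begin{align*}
\int pV_A^{p-1}(\Lambda_AV_A)W_A={}&-F_A+\ip{\Lambda_A(V_A-\sigma_A)}{W_A}\\
&+\sum_{A'\ne A}\ip{\Lambda_A\sigma_A}{V_{A'}-\sigma_{A'}}-\int W_A(\Lambda_A+2)r_A .
\end{align*}
We have $|\Delta W_A|\lesssim\sum_{i\notin A}U_i^p+b$ and $|\Delta\Lambda_A\sigma_A|\lesssim\sum_{j\in A}U_j^p$. By \eqref{eq:corrector}, the absolute values of the last three terms, summed over $A$, are bounded by a constant times the first quantity in \eqref{eq:small}. With \eqref{eq:pointwise}, this gives $-\int I\varphi=(1+o(1))\mathcal F$.

We conclude that $\mathcal F\lesssim\eps$. By Lemma \ref{lem:forces},
\[
\sep+\Phi(t)+\ip\sigma w\lesssim\eps\qquad\text{for every }t>0 .
\]
Since $a_j\le s_j+\Phi(\mu_j)+\Phi(2\mu_j)$, this proves (a). Together with Step 1 and \eqref{eq:rhosmall}, it proves (b).

\emph{Step 5: the case $M=0$.} Step 2 used only the conclusions of Lemma \ref{lem:tower}, and not the way the towers were chosen. So \eqref{eq:remainder} also holds for the partition into singletons, for which $V=\sigma$, $r=0$ and $e_j=a_j$. As $w=0$, \eqref{eq:residual} and (a) give
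\[
\|u-\sigma\|^2\lesssim\Gamma^2+k\,\zeta(\eps)^2+\eps^p+k\eps^2\lesssim E^2\zeta(\eps)^2 .\qedhere
\]
\end{proof}

\section{Optimality in every dimension}\label{sec:example}

The example is a tower of $\nu$ concentric bubbles. The interaction between consecutive bubbles rises linearly from $0$ to about $\eps$, and then returns to $0$. The equation detects only the increments, which have size $\eps/\nu$. On the other hand, each neck in the middle of the tower keeps the function at a local distance of order $\zeta(\eps)$ from $\mathcal T$.

\subsection{Notation and definition of the example}
Write $u(x)=|x|^{-\kappa}v(t,x/|x|)$ with $t=-\log|x|$. This identifies $H^1(\R^n)$ with $H^1(\R\times\mathbb S^{n-1})$, where $\|v\|^2=\int|\nabla v|^2+\kappa^2v^2$. The equation becomes $-\Delta v+\kappa^2v=v^p$.

Let $F(v)=\frac{\kappa^2}2v^2-\frac1{p+1}v^{p+1}$. For small $H\ge0$, let $v_H(t)$ be the positive solution with $F(v_H)-\frac12(v_H')^2=H$ which has a maximum at $t=0$. On bounded intervals it depends smoothly on $H$, up to $H=0$. The function $v_0$ is a bubble. For $H>0$, the Fowler solution $v_H$ is periodic. Its period $P(H)$ satisfies, as $H\to0$,
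\begin{equation}\label{eq:fowler}
P(H)=\kappa^{-1}\log(1/H)+P_0+o(1),\qquad v_H(t)\approx e^{-\kappa|t|}\quad\text{for }|t|\le P(H)/2,
\end{equation}
with a constant $P_0=P_0(n)$. Also $|v_H'|\le\kappa v_H$.

To check \eqref{eq:fowler}, let $\underline v\sim\sqrt{2H}/\kappa$ be the minimum of $v_H$. For small $v\ge\underline v$ we have $2(F(v)-H)=\kappa^2(v^2-\underline v^2)(1+O(v^{p-1}))$. So the time needed to go from $\underline v$ to $v$ is $\kappa^{-1}\operatorname{arcosh}(v/\underline v)+O(v^{p-1})$. The time needed to go from a fixed $v$ to the maximum converges as $H\to0$.

Given $\nu\ge2$ and a small $\eps>0$, set
\[
H_m=\frac\eps\nu\min(m,\nu-m),\qquad0\le m\le\nu,
\]
and choose $t_1<\dots<t_\nu$ with $t_{m+1}-t_m=P(H_m)$. Let $v(t)=v_{H_m}(t-t_m)$ on $[t_m+1,t_{m+1}-1]$. Let $v(t)=v_0(t-t_1)$ for $t\le t_1-1$, and $v(t)=v_0(t-t_\nu)$ for $t\ge t_\nu+1$. On $[t_m-1,t_m+1]$, pass from $v_{H_{m-1}}(t-t_m)$ to $v_{H_m}(t-t_m)$ with a fixed cutoff function.

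Then $f=-v''+\kappa^2v-v^p$ is supported in these $\nu$ intervals, and $|f|\lesssim\eps/\nu$. Therefore
\[
\|v\|^2\approx\nu,\qquad\Gamma\lesssim\|f\|_{L^2}\lesssim\eps/\sqrt\nu .
\]
Put $\hat U_m=v_0(\cdot-t_m)$. For fixed $\nu$ and $\eps\to0$, the interactions of these bubbles tend to zero. By \eqref{eq:fowler} and dominated convergence, so does $\|v-\sum_m\hat U_m\|$. To prove Theorem \ref{thm:sharp}, it remains to bound the distance from below.

\subsection{The distance from sums of bubbles}
Let $\sigma=\sum_iU_i$ be an arbitrary element of $\mathcal T$, written on the cylinder. Put $h=\sigma^p-\sum_iU_i^p\ge0$ and $\rho=\sigma-v$. Then $h=\sigma^p-v^p+\Delta\rho-\kappa^2\rho-f$, and $|\sigma^p-v^p|\lesssim|\rho|+|\rho|^p$.

Let $J$ be an interval of length at least $1$ containing at most two of the $t_m$, and let $d(J)=\|\rho\|_{H^1(J\times\mathbb S^{n-1})}$. The Sobolev constant of $J\times\mathbb S^{n-1}$ is bounded independently of $J$. So, if $d(J)\le1$,
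\begin{equation}\label{eq:slab}
\int h\phi\lesssim\bigl(d(J)+\eps/\nu\bigr)\|\phi\|\qquad\text{for }\phi\in C_c^\infty(J\times\mathbb S^{n-1}).
\end{equation}

\begin{lemma}\label{lem:peak}
If $\eps$ and $d((t_m-2,t_m+2))$ are smaller than a dimensional constant, then $U_i\approx\hat U_m$ for some $i$.
\end{lemma}

\begin{proof}
On $K=\{|t-t_m|\le1\}$ we have $v\approx\hat U_m\approx1$. By \eqref{eq:slab}, $\int_K(h+|\rho|)$ is small. So $\sigma\approx1$ and $\sum_iU_i^p\ge\sigma^p/2$ on at least half of $K$, and there $\max_iU_i\gtrsim1$.

Put $q_i=q(U_i,\hat U_m)$. The explicit form of the bubbles gives $U_i\gtrsim q_i$ on $K$, hence $\sum_iq_i\lesssim1$. By Lemma \ref{lem:potential},
\[
1\lesssim\sum_i\int\hat U_m^{p-\gamma}U_i^{1+\gamma}\lesssim\sum_iq_i^{1+\gamma}\lesssim\max_iq_i^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\nu/4\le m\le3\nu/4$ and $P=P(H_m)$, so that $e^{-\kappa P}\approx\eps$. We claim that $d_m:=d((t_m-2,t_{m+1}+2))\gtrsim\zeta(\eps)$.

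We may assume $d_m\le\zeta(\eps)$. By Lemma \ref{lem:peak}, $\sigma$ contains bubbles $U\approx\hat U_m$ and $U'\approx\hat U_{m+1}$, which are distinct for small $\eps$. For $0\le s=t-t_m\le P/2$ we have
\[
h\ge(U+U')^p-U^p-(U')^p\gtrsim U^{p-1}U'\approx\eps\,e^{(\kappa-2)s}.
\]
Apply \eqref{eq:slab} to $\phi=\chi(s)e^{(\kappa-2)s}$, where $\chi\ge0$ is a cutoff function equal to $1$ on $[0,P/2]$ and supported in $[-1,P/2+1]$. This gives
\[
d_m+\frac\eps\nu\gtrsim\eps\Bigl(\int_0^{P/2}e^{2(\kappa-2)s}\,ds\Bigr)^{1/2}\approx\zeta(\eps).
\]
Since $\eps\le\zeta(\eps)$, the claim follows for $\nu\ge\nu_0(n)$. The intervals have bounded overlap, so $\|\sigma-v\|^2\gtrsim\sum_md_m^2\gtrsim\nu\,\zeta(\eps)^2$.
\end{proof}

\subsection{The energy of the example}\label{sec:energy}
We now prove the optimality asserted in Corollary \ref{cor:prescribed}. The integral of $\frac12(v_H')^2+F(v_H)$ over one period is
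\[
\mathcal J(H)=HP(H)+2\int_{\{v>0,\ F(v)>H\}}\sqrt{2(F(v)-H)}\,dv .
\]
The last term has derivative $-P(H)$. Let $\mathcal J(0)$ be the corresponding integral over $\R$ for $v_0$. By \eqref{eq:fowler},
\[
\mathcal J(H)-\mathcal J(0)=\int_0^H\bigl(P(H)-P(s)\bigr)\,ds=-\frac H\kappa+o(H).
\]

Take $\eps=K/\nu$ with $K$ fixed, and let $\nu\to\infty$. Then $\sum_mH_m\to K/4$, and each of the $\nu$ gluings changes the integral by $O(\eps/\nu)$. Therefore
\[
\frac12\|v\|^2-\frac1{2^*}\int v^{2^*}=\frac{\nu S^n}n-\frac{|\mathbb S^{n-1}|K}{4\kappa}+o(1),\qquad\|v\|^2-\int v^{2^*}=\int fv=o(1).
\]
For a suitable $K=K(n)$ we get $\|v\|^2=(\nu-1)S^n+o(1)$ and $\Gamma\lesssim\nu^{-3/2}$. By Lemma \ref{lem:peak}, a sum of bubbles within a small dimensional distance of $v$ has at least $\nu$ terms. So the distance of $v$ from the sums of $\nu-1$ bubbles is at least $c\gtrsim\nu^{3/2}\Gamma$, as required.

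\appendix
\section{Integrals involving Talenti bubbles}

The following estimates are standard; for the first one compare \cite{Ba} and \cite[Appendix B]{FG}.

\begin{lemma}\label{lem:two}
For any two bubbles, $\ip U{U'}=\Psi(q(U,U'))$, where $\Psi(q)\approx q$. The function $\Psi$ is smooth for small $q>0$, and $\Psi'(q)$ has a positive limit as $q\to0$.
\end{lemma}

\begin{proof}
The M\"obius group acts on $H^1$ by isometries. It moves the parameters $(z,\mu)$ by the isometries of the hyperbolic upper half-space, and $q=(2\cosh d)^{-\kappa}$, where $d$ is the hyperbolic distance. So we may assume that $U=U_{0,1}$ and $U'=U_{0,\mu}$ with $\mu\ge1$. Then $q=(\mu+\mu^{-1})^{-\kappa}$. By dominated convergence, both $\mu^\kappa\int U^pU'$ and $-\kappa^{-1}\mu^{\kappa+1}\partial_\mu\int U^pU'$ tend to $U(0)\int U^p$ as $\mu\to\infty$.
\end{proof}

\begin{lemma}\label{lem:potential}
Let $U$ be a bubble, let $v=(-\Delta)^{-1}g$ with $0\le g\in L^{2^*/p}$, and let $a=\ip Uv$. Then
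\[
\int U^{p-\gamma}v^{1+\gamma}\lesssim a^{1+\gamma},\qquad\|U^{p-1}\min(U,v)\|_{H^{-1}}\lesssim\zeta(a).
\]
\end{lemma}

\begin{proof}
On the sphere of $U$ we have $v/U=(1-\Delta_U)^{-1}(g/U^p)$, and $g/U^p$ has $L^1$ norm $a$. The Green function is $O(\dist^{2-n})$. So the decreasing rearrangement of $v/U$ satisfies $(v/U)^*(s)\lesssim a\,s^{-(n-2)/n}$. The first bound follows, because $1+\gamma<\frac n{n-2}$.

For the second, we use the dual form of the embedding $H^1\subset L^{2^*,2}$ into the Lorentz space \cite{Pe}:
\[
\|U^{p-1}\min(U,v)\|_{H^{-1}}^2\lesssim\int_0^{S^n}s^{2/n}\min\bigl(1,a\,s^{-\frac{n-2}n}\bigr)^2\,ds\lesssim\zeta(a)^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:universal}
If $u\ge0$ and $\Gamma(u)\le1$, then $\int Uu^p+\int U^pu\lesssim1$ for every bubble $U$.
\end{lemma}

\begin{proof}
Testing with $U$ gives $\int Uu^p\le\int U^pu+C$, and H\"older's inequality gives $\int U^pu\lesssim(\int Uu^p)^{1/p}$.
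\end{proof}

\begin{thebibliography}{99}
\bibitem{Au} T. Aubin, \emph{Probl\`emes isop\'erim\'etriques et espaces de Sobolev}, J. Differential Geom. 11 (1976).
\bibitem{Ba} A. Bahri, \emph{Critical points at infinity in some variational problems}, Pitman Res. Notes Math. 182, Longman, 1989.
\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).
\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989).
\bibitem{CK} H. Chen and S. Kim, \emph{Sharp quantitative stability of the Yamabe problem}, arXiv:2404.13961.
\bibitem{CKW} H. Chen, S. Kim and J. Wei, \emph{Sharp quantitative stability estimates for critical points of fractional Sobolev inequalities}, arXiv:2408.07775.
\bibitem{CFM} G. Ciraolo, A. Figalli and F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018).
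\bibitem{DSW} B. Deng, L. Sun and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. 174 (2025); arXiv:2103.15360.
\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020).
\bibitem{JXZ} T. Jin, J. Xiong and N. Zhou, \emph{{\L}ojasiewicz--Simon inequalities near bubbling configurations for the Yamabe functional on bounded domains}, arXiv:2608.30173.
\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. 135 (1999).
\bibitem{Pe} J. Peetre, \emph{Espaces d'interpolation et th\'eor\`eme de Soboleff}, Ann. Inst. Fourier 16 (1966).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
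\bibitem{Ta} G. Talenti, \emph{Best constant in Sobolev inequality}, Ann. Mat. Pura Appl. 110 (1976).
\bibitem{WYY} J. Wei, Z. Yan and Z. Yang, \emph{Sharp stability for mixed bubbles on hyperbolic space}, arXiv:2610.15920.
\end{thebibliography}

\end{document}
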